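\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof of Claim:}\space}{\hfill$\Diamond$\par\medskip}
\DeclareMathOperator{\tr}{tr}

\title{Rank Sequences of Fence Posets Interlace: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kantarc{\i} O\u{g}uz and Ravichandran that rank polynomials of fence posets are unimodal, in the full interlacing form conjectured by McConville, Sagan and Smyth. The proof rests on a single identity: up to a symmetric summand and a shift, trimming the two ends of a fence does not change its rank polynomial. Applied to a fence and to its mirror image, this identity gives all the required inequalities by induction on the number of up steps.
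\end{abstract}

\maketitle

\section{Introduction}

A fence is a poset whose Hasse diagram is a path. Given a composition $\alpha=(\alpha_1,\ldots,\alpha_s)$ of $n$, the fence $F(\alpha)$ has $N=n+1$ nodes $x_1,\ldots,x_N$, and its path takes $\alpha_1$ steps up, then $\alpha_2$ steps down, then $\alpha_3$ steps up, and so on. Let $r_i$ count the lower order ideals of $F(\alpha)$ with $i$ elements. We call $r(\alpha)=(r_0,\ldots,r_N)$ the \emph{rank sequence} and $\sum_i r_iq^i$ the \emph{rank polynomial}.

\begin{example}\label{ex:first}
The fence $F(2,1,1,3)$ of Figure~\ref{fig:fence}, which is also the running example in \cite{KOR}, has rank sequence $(1,3,5,6,6,5,3,2,1)$. Taking terms alternately from the right and from the left gives the weakly increasing list $1,1,2,3,3,5,5,6,6$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.65]
\draw (0,0)--(2,2)--(3,1)--(4,2)--(7,-1);
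\foreach \x/\y/\k in {0/0/1,1/1/2,2/2/3,3/1/4,4/2/5,5/1/6,6/0/7,7/-1/8}
 {\fill (\x,\y) circle (.1); \node at (\x,\y-.6) {$x_{\k}$};}
\end{tikzpicture}
\caption{The fence $F(2,1,1,3)$.}\label{fig:fence}
\end{figure}

These polynomials are the numerators and denominators of the $q$-rationals of Morier-Genoud and Ovsienko \cite{MGO}, who conjectured the following.

\begin{thm}[\cite{KOR}]\label{thm:unimodal}
Every fence has a unimodal rank sequence.
\end{thm}

Special cases were settled by Munarini and Zagaglia Salvi \cite{MZ}, by Claussen \cite{Cla}, and by McConville, Sagan and Smyth \cite{MSS}. The last of these papers conjectured a sharper statement, which predicts the pattern seen in Example~\ref{ex:first}. Kantarc{\i} O\u{g}uz and Ravichandran proved the sharper statement. The interlacing properties in it, defined in Section~\ref{sec:notation}, both imply unimodality.

\begin{thm}[\cite{KOR}]\label{thm:main}
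Let $\alpha=(\alpha_1,\ldots,\alpha_s)$ be a composition.
\begin{enumerate}
\item[(a)] For $s=1$, every term of $r(\alpha)$ equals $1$.
\item[(b)] For even $s$, the sequence $r(\alpha)$ is bottom interlacing.
\item[(c)] For odd $s\ge3$, the sequence $r(\alpha)$ is
\begin{enumerate}
\item[(i)] bottom interlacing when $\alpha_1>\alpha_s$;
\item[(ii)] top interlacing when $\alpha_1<\alpha_s$;
\item[(iii)] symmetric, bottom interlacing or top interlacing when $\alpha_1=\alpha_s$, according as $r(\alpha_2,\ldots,\alpha_{s-1})$ is symmetric, top interlacing or bottom interlacing.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof in \cite{KOR} has two stages. The first shows that \emph{circular} fences have symmetric rank polynomials, by an induction that passes through four statements. The second closes a fence into a circle in three ways (with a new top node, a new bottom node, or a new edge) and extracts a family of inequalities from each, treating the two parities of $s$ separately. The first stage has since been reproved, bijectively by Elizalde and Sagan \cite{ES} and with matrices by Kantarc{\i} O\u{g}uz, \"Ozel and Ravichandran \cite{KOOR}. Through the rank matrices of Kantarc{\i} O\u{g}uz \cite{KO}, it also corresponds to a theorem of Leclere and Morier-Genoud on palindromic traces \cite{LMG}. We know of no earlier simplification of the second stage.

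Our main observation is that one closure is enough. Adding an edge gives a trimming rule for the ends of a fence (Proposition~\ref{prop:trim}). Using this rule backwards, reflecting the fence, and using it forwards removes one up step (Claim~\ref{claim:mirror}). The remaining inequalities then follow by induction on the number of up steps, with no added-node closures and no parity cases in the induction. The symmetry behind the trimming rule takes two $2\times2$ matrix identities to verify.

The idea of discarding a symmetric summand and inducting on a shifted fence is due to \cite{KOR}, as is the closure by an edge. The transfer matrices we use are those of \cite{MGO,KO}. The matrix that conjugates them is, up to normalization, the transition map of Thomas \cite{Tho} and the matrix $I_q$ of Jouteur \cite[Proposition 3.1]{Jou}. Our contribution is the reflection step and the induction built on it. No result from the literature is assumed.

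\section{Notation and Terminology}\label{sec:notation}

We record a fence as a word $w=w_1\cdots w_n$ in the letters $U$ and $D$, possibly empty. The fence $F(w)$ has $N=n+1$ nodes, with $x_i\prec x_{i+1}$ if $w_i=U$ and $x_i\succ x_{i+1}$ if $w_i=D$. Its rank sequence is $r(w)$. The word of a composition $\alpha$ is $U^{\alpha_1}D^{\alpha_2}U^{\alpha_3}\cdots$.

Given an ideal, let each node have weight $t$ if it belongs to the ideal and $t^{-1}$ if it does not. The weight of the ideal is the product of these. Summing over all ideals of $F(w)$ gives a centered form of the rank polynomial,
\[
f_w=\sum_{i=0}^N r_i\,t^{2i-N}.
\]
Write $\overline{p}(t)=p(t^{-1})$. Exchanging the letters $U$ and $D$ gives the dual poset, whose ideals are the complements of the original ones, so it replaces $f_w$ by $\overline{f_w}$. Let $w^*$ be obtained by reversing $w$ and exchanging the letters. This is the same fence read from right to left, so
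\begin{equation}\label{eq:mirror}
f_{w^*}=f_w .
\end{equation}
Consequently, reversing $w$ without exchanging letters reverses the rank sequence.

A Laurent polynomial $p=\sum_e p_et^e$ is \emph{symmetric} if $\overline p=p$. Adapting terms from \cite{MSS}, we call it \emph{top heavy} if $p_e\ge p_{-e}$ for all $e>0$, and \emph{bottom heavy} if $p_e\le p_{-e}$ for all $e>0$. We write
\[
p\sim p' \quad\text{if $p-p'$ is symmetric.}
\]
Each of these three properties of $p$ is unchanged when $p$ is replaced by some $p'\sim p$.

A sequence $(r_0,\ldots,r_N)$ is \emph{bottom interlacing} if
\[
r_N\le r_0\le r_{N-1}\le r_1\le\cdots\le r_{\lfloor N/2\rfloor},
\]
and \emph{top interlacing} if its reverse is bottom interlacing. In either case it increases weakly to a middle term and then decreases weakly, so it is unimodal.

\begin{lemma}\label{lem:heavy}
Let $w$ be a word.
\begin{enumerate}
\item[(a)] The sequence $r(w)$ is bottom interlacing if and only if $f_w$ is bottom heavy and $tf_w$ is top heavy.
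\item[(b)] If $r(w)$ is top or bottom interlacing and $k\ge1$, then $t^kf_w$ is top heavy and $t^{-k}f_w$ is bottom heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $r_i=0$ for $i<0$ and for $i>N$. For any integer $k$, the polynomial $t^kf_w$ is top heavy exactly when $r_i\le r_j$ for all $i<j$ with $i+j=N-k$. It is bottom heavy exactly when the opposite inequalities hold. So the two conditions in (a) read $r_N\le r_0,\ r_{N-1}\le r_1,\ldots$ and $r_0\le r_{N-1},\ r_1\le r_{N-2},\ldots$, which together form the defining chain.

For (b), both interlacing chains list the terms in order of weakly decreasing distance from $N/2$. Hence $r_i\le r_j$ whenever $i$ is strictly farther from $N/2$ than $j$. Of two distinct indices, the smaller is farther from $N/2$ if their sum is less than $N$, and the larger is farther if their sum is greater than $N$.
\end{proof}

\section{An Example}

This section only illustrates the argument. By Lemma~\ref{lem:heavy}(a), a fence is bottom interlacing once we have compared $r_i$ with $r_{N-i}$ and with $r_{N-1-i}$. Take $w=UUDUDDD$, the word of Example~\ref{ex:first}, where $N=8$.

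For the first comparison, set aside the ideals that contain $x_1$ but not $x_8$. Such an ideal avoids $x_5,\ldots,x_8$ and restricts to an arbitrary ideal of the fence $F(UD)$ on $x_2,x_3,x_4$. This splits the rank sequence as
\[
r(w)=(1,2,3,5,5,5,3,2,1)+(0,1,2,1,1,0,0,0,0).
\]
The first summand is symmetric, and the second is $r(UD)$ placed to the left of the center. In our notation, $f_w\sim t^{-3}f_{UD}$.

For the second comparison, delete the first $U$ of $w$ and append a $D$. The new word $w'=UDUDDDD$ satisfies
\[
r(w)=(0,0,1,1,1,1,0,0,0)+r(w'),\qquad r(w')=(1,3,4,5,5,4,3,2,1).
\]
The first summand is symmetric about the index $7/2$, which says that $tf_w\sim tf_{w'}$.

Both comparisons have been passed to fences with fewer up steps. The word $w'$ is no shorter than $w$, which is why we will induct on up steps rather than on size.

\section{Rank Symmetry and the Trimming Rule}

Index rows and columns by the states \emph{in} and \emph{out}, in this order, and put
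\[
A_U=\begin{pmatrix}t&t^{-1}\\0&t^{-1}\end{pmatrix},\qquad
A_D=\begin{pmatrix}t&0\\t&t^{-1}\end{pmatrix},\qquad
A_w=A_{w_1}\cdots A_{w_n}.
\]
The $(a,b)$ entry of $A_U$ or $A_D$ describes a step from a node in state $a$ to a node in state $b$. It is $0$ if an ideal cannot have these two states along that step, and otherwise it is the weight of the second node.

\begin{lemma}\label{lem:trace}
For every word $w$, the polynomial $\tr A_w$ is symmetric.
\end{lemma}

\begin{proof}
The matrix $G=\begin{pmatrix}t&t^{-1}-t\\t-t^{-1}&t^{-1}\end{pmatrix}$ has determinant $t^2-1+t^{-2}\ne0$, and
\[
GA_U=\begin{pmatrix}t^2&t^{-2}\\t^2-1&1\end{pmatrix}=\overline{A_U}\,G,\qquad
GA_D=\begin{pmatrix}1&t^{-2}-1\\t^2&t^{-2}\end{pmatrix}=\overline{A_D}\,G.
\]
Hence $\overline{A_w}=GA_wG^{-1}$ has the same trace as $A_w$.
\end{proof}

\begin{prop}[Trimming rule]\label{prop:trim}
For all $i,j\ge0$ and every word $v$,
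\[
f_{D^iUvUD^j}\sim t^{i-j}f_v\qquad\text{and}\qquad f_{D^iUD^j}\sim t^{i-j}.
\]
\end{prop}

\begin{proof}
Let $w$ be the word in question. Expand $\tr(A_wA_U)$ as a sum over the states of $x_1,\ldots,x_N$, with the last factor describing an up step from $x_N$ back to $x_1$. We obtain the total weight of all ideals of $F(w)$ except those that contain $x_1$ and omit $x_N$. By Lemma~\ref{lem:trace}, $f_w\sim g$, where $g$ is the total weight of these exceptional ideals.

An exceptional ideal contains the first $i+1$ nodes and omits the last $j+1$, and these nodes contribute $t^{i-j}$ to its weight. If $w=D^iUD^j$, there are no other nodes and $g=t^{i-j}$. If $w=D^iUvUD^j$, the other nodes form a copy of $F(v)$. Its first node covers a node that is in, and its last node is covered by a node that is out. Neither relation imposes a condition, so $g=t^{i-j}f_v$.
\end{proof}

\section{Proof of Main Theorem}

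\begin{proof}[Proof of Theorems \ref{thm:unimodal} and \ref{thm:main}]
We begin with the reflection step.

\begin{claim}\label{claim:mirror}
If $w=D^iUu$, then $tf_w\sim t^{i+1}f_{uD}$.
\end{claim}

\begin{claimproof}
We have $(DUw^*U)^*=DwDU=D^{i+1}U(uD)U$. Using \eqref{eq:mirror} and the trimming rule alternately,
\[
tf_w\;=\;tf_{w^*}\;\sim\; f_{DUw^*U}\;=\;f_{D^{i+1}U(uD)U}\;\sim\; t^{i+1}f_{uD},
\]
as required.
\end{claimproof}

\begin{claim}\label{claim:main}
For every word $w$, the polynomial $f_w$ is bottom heavy or top heavy. If it is bottom heavy then $r(w)$ is bottom interlacing, and if it is top heavy then $r(w)$ is top interlacing.
\end{claim}

\begin{claimproof}
We induct on the number $m$ of letters $U$ in $w$. If $m=0$, the fence is a chain and $r(w)=(1,\ldots,1)$. Let $m\ge1$. By the trimming rule, $f_w\sim t^k$ or $f_w\sim t^kf_v$, where $k$ is an integer and $v$ has $m-2$ letters $U$. So $f_w$ is bottom heavy or top heavy, by the induction hypothesis and, when $k\neq0$, Lemma~\ref{lem:heavy}(b).

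Suppose $f_w$ is bottom heavy, and write $w=D^iUu$. The word $uD$ has $m-1$ letters $U$, so $t^{i+1}f_{uD}$ is top heavy by the induction hypothesis and Lemma~\ref{lem:heavy}(b). By Claim~\ref{claim:mirror}, $tf_w$ is top heavy. By Lemma~\ref{lem:heavy}(a), $r(w)$ is bottom interlacing. If $f_w$ is top heavy, apply this argument to the reverse of $w$, which also has $m$ letters $U$.
\end{claimproof}

Theorem~\ref{thm:unimodal} follows, and it remains to read off the type of interlacing. By Claim~\ref{claim:main}, this amounts to deciding which way $f_w$ is heavy. The trimming rule and Lemma~\ref{lem:heavy}(b), which now applies to every fence, show that
\begin{equation}\label{eq:ends}
\text{$f_w$ is bottom heavy if $w=U\cdots D$, and top heavy if $w=D\cdots U$.}
\end{equation}
Indeed, the exponent $i-j$ is negative in the first case and positive in the second.

Let $w$ be the word of $\alpha$. In (a) the fence is a chain, and (b) is the first case of \eqref{eq:ends}. For (c), write $w=U^avU^a$ with $a=\min(\alpha_1,\alpha_s)$. Trimming $a$ times gives $f_w\sim f_v$. If $\alpha_1>\alpha_s$ then $v=U\cdots D$, and if $\alpha_1<\alpha_s$ then $v=D\cdots U$, so \eqref{eq:ends} gives (i) and (ii). If $\alpha_1=\alpha_s$, then $v$ is the word $w'$ of $(\alpha_2,\ldots,\alpha_{s-1})$ with its letters exchanged, so $f_w\sim\overline{f_{w'}}$. Thus $f_w$ is symmetric, bottom heavy or top heavy exactly when $f_{w'}$ is symmetric, top heavy or bottom heavy, respectively. This is (iii).
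\end{proof}

\section{Comments, Questions and Future Directions}

\begin{itemize}
\item \textbf{Circular fences:} For even $s$, the circular fence of $\alpha$ is obtained from $F(\alpha)$ by identifying $x_1$ with $x_N$. Its centered rank polynomial is $\tr A_w$, where $w$ is the word of $\alpha$. So Lemma~\ref{lem:trace} recovers the symmetry theorem of \cite{KOR}. Shifting the parts of $\alpha$ cyclically by one place dualizes this poset, so it also recovers their result that the polynomial is invariant under cyclic shifts.

\item \textbf{Partial symmetry:} In case (c) we found $f_w\sim f_v$, where $F(v)$ has $N-2a$ nodes. The extreme terms of $f_v$ are $t^{\pm(N-2a)}$, both with coefficient $1$. Therefore $r_k=r_{N-k}$ for all $k\le\min(\alpha_1,\alpha_s)$, which Elizalde and Sagan proved bijectively in \cite{ES}.

\item \textbf{Chain decompositions:} McConville, Sagan and Smyth \cite{MSS} also conjectured that the ideal lattice of a fence has a nested chain decomposition. Our argument only compares numbers of ideals and does not produce one. Is there a bijective form of Claim~\ref{claim:mirror} that respects inclusion well enough for the induction on up steps to build the chains?
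\end{itemize}

\begin{thebibliography}{KOOR22}

\bibitem[Cla20]{Cla}
A. Claussen, Expansion posets for polygon cluster algebras, arXiv:2005.02083.

\bibitem[ES22]{ES}
S. Elizalde and B. E. Sagan, Partial rank symmetry of distributive lattices for fences, arXiv:2201.03044.

\bibitem[Jou25]{Jou}
P. Jouteur, Symmetries of the $q$-deformed real projective line, arXiv:2503.02122.

\bibitem[KO22]{KO}
E. Kantarc{\i} O\u{g}uz, Oriented posets, rank matrices and $q$-deformed Markov numbers, arXiv:2206.05517.

\bibitem[KOOR22]{KOOR}
E. Kantarc{\i} O\u{g}uz, C. Y. \"Ozel and M. Ravichandran, Chainlink polytopes and Ehrhart-equivalence, arXiv:2211.08382.

\bibitem[KOR23]{KOR}
E. Kantarc{\i} O\u{g}uz and M. Ravichandran, Rank polynomials of fence posets are unimodal, \emph{Discrete Math.} 346 (2023), 113218; arXiv:2112.00518.

\bibitem[LMG21]{LMG}
L. Leclere and S. Morier-Genoud, $q$-deformations of the modular group and of the real quadratic irrational numbers, arXiv:2101.02953.

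\bibitem[MGO20]{MGO}
S. Morier-Genoud and V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, \emph{Forum Math. Sigma} 8 (2020), e13.

\bibitem[MSS21]{MSS}
T. McConville, B. E. Sagan and C. Smyth, On a rank-unimodality conjecture of Morier-Genoud and Ovsienko, \emph{Discrete Math.} 344 (2021), 112483.

\bibitem[MZ02]{MZ}
E. Munarini and N. Zagaglia Salvi, On the rank polynomial of the lattice of order ideals of fences and crowns, \emph{Discrete Math.} 259 (2002), 163--177.

\bibitem[Tho23]{Tho}
A. Thomas, Infinitesimal modular group: $q$-deformed $\mathfrak{sl}_2$ and Witt algebra, arXiv:2308.06158.

\end{thebibliography}
\end{document}
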